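\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\ns}[1]{|#1|_{\fs}}
\newcommand{\sn}[2]{[\![#1]\!]_{#2}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title{On the density of smooth models in regularity structures}
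\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when a model for a regularity structure is a bounded limit of smooth models for the same structure. Over the real line this holds for every finite-dimensional structure. In higher dimensions it can fail, and for Euclidean scaling and structures containing the linear polynomials we determine exactly the index sets for which it always holds. It holds in every dimension, for every structure, after an extension by polynomial coefficients which preserves all products. No extension is needed for a class of structure groups that includes those built from decorated trees. Integer homogeneities are allowed and the rate is optimal. In all these cases we also identify the closure of the smooth models in the original model topology. The construction replaces convolution by a barycentre in the structure group.
\end{abstract}

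\maketitle

\section{Introduction}

Many statements in Hairer's theory of regularity structures \cite{Hai} are transparent for smooth models and pass to limits of smooth models by continuity. It is therefore a basic problem to decide which models are such limits. Singh and Teichmann \cite{ST} raised this problem and based a proof of the reconstruction theorem on it. They observed that smooth models are not dense for the usual model seminorms. Their main result \cite[Theorem 2.14]{ST} gives uniformly bounded smooth approximations which converge after a loss of $\eps$ in the exponents, for structures whose integer homogeneities are occupied exactly by the polynomials.

Their construction replaces $\Gamma_{xy}$ by $(1+J(x))\Gamma_{xy}(1-J(y))$, where $J$ takes values in the polynomials. This operator need not belong to the structure group $G$, need not respect products, and modulo polynomials is as rough as $\Gamma_{xy}$. The result thus involves an enlargement of $G$. Bailleul and Hoshino \cite[Corollary 2]{BH2} proved density with the group unchanged for Hopf algebraic structures satisfying their assumptions (A)--(C), by parametrising all models by a product of H\"older spaces; see \cite{BH1} for admissible models. Such a parametrisation contains an extension theorem of Lyons--Victoir type, and so is tied to non-integer homogeneities. For weakly geometric rough paths, approximation with uniform bounds goes back to Friz and Victoir \cite{FV}.

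Here we treat arbitrary regularity structures, and we require $\Gamma$ as well as $\Pi$ to become smooth. Our results are the following.
\begin{itemize}
\item \emph{Every} model of \emph{every} regularity structure can be mollified, with uniform bounds and at the optimal rate $\lambda^\eps$, once polynomial coefficients are allowed in $T$ and $G$. This extension preserves every homogeneous multilinear operation that $G$ preserves. There is no condition on the homogeneities or on the dimension of $T$.
\item If $\dim T<\infty$, no extension is needed in three cases: if $d=1$, if the index set is narrow, or if $G$ is of jet type. The last class contains the groups built from decorated trees and the full automorphism groups of structures with a product.
\item For $d\ge2$ the extension cannot be dispensed with in general. In particular \cite[Theorem 2.14]{ST} fails if $G$ is kept fixed. For Euclidean scaling and structures containing the linear polynomials, a counterexample with index set $A$ exists if and only if $A$ contains $\zeta_1<\zeta_2<\zeta_3$ with $\zeta_2-\zeta_1\le1$, $\zeta_3-\zeta_2\le1$ and $\zeta_3-\zeta_1>1$.
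\item In all the positive cases we settle the endpoint $\eps=0$. A model is a limit of smooth models for the original seminorms if and only if it is differentiable in the sense of Definition \ref{def_diff}.
\end{itemize}
The main result is Theorem \ref{thm_main}, and Theorems \ref{thm_class} and \ref{thm_closure} show in which sense it is sharp. We do not give a necessary and sufficient condition on an individual group $G$, we do not classify index sets for anisotropic scalings, and we do not consider admissibility with respect to a singular kernel.

\section{Mollification within the structure group}

\subsection{Basic setup}
Fix a scaling $\fs\in\{1,2,\dots\}^d$. We write $\ns{x}=\max_i|x_i|^{1/\fs_i}$, $|k|=\sum_i\fs_ik_i$ for multi-indices, and $\varphi^\delta_x$ for the usual $L^1$-preserving rescaling of $\varphi$, centred at $x$. Each model seminorm only sees the homogeneities below some $\gamma$, so we fix $\gamma$ and discard the others. A regularity structure $\cT=(A,T,G)$ then consists of a finite set $A$, a sum of Banach spaces $T=\bigoplus_{\zeta\in A}T_\zeta$, and a group $G\subset1+\fn$. Here $\fn=\bigoplus_{\mu>0}\fn_\mu$, and $\fn_\mu$ is the space of bounded operators of \emph{weight} $\mu$, that is, those mapping each $T_\zeta$ to $T_{\zeta-\mu}$.

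The algebra $\fn$ is nilpotent, so $\exp$, $\log$ and inversion are polynomial maps. We write $a_\mu$ and $a_{>\mu}$ for the parts of $a$ of weight $\mu$ and of weight larger than $\mu$. A subspace is \emph{graded} if it contains the $a_\mu$ along with $a$. On $\R\oplus\fn$ we use the norms
\[
\sn{a}{\delta}=\sum_{\mu\ge0}\delta^{-\mu}\|a_\mu\|,\qquad\delta>0,
\]
which are submultiplicative and decreasing in $\delta$.

A \emph{cocycle} is a map $\Gamma:\R^d\times\R^d\to1+\fn$ with $\Gamma_{xy}\Gamma_{yz}=\Gamma_{xz}$. Let $\zeta_0=\min(A\cup\{0\})$ and fix an integer $r>-\zeta_0$. Let $\mathfrak B^r$ be the set of smooth functions supported in $\{\ns x\le1\}$ with $C^r$ norm at most $1$. For $\eps\ge0$ put
\begin{align*}
\|\Gamma-\Gamma'\|_\eps&=\sup_{0<\delta\le1}\ \sup_{\ns{x-y}=\delta}\delta^\eps\,\sn{\Gamma_{xy}-\Gamma'_{xy}}{\delta},\\
\|\Pi\|_\eps&=\sup\ \delta^{\eps-\zeta}\,|\langle\Pi_x\tau,\varphi^\delta_x\rangle|.
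\end{align*}
The last supremum runs over $x\in\R^d$, $\delta\le1$, $\varphi\in\mathfrak B^r$, $\zeta\in A$ and unit vectors $\tau\in T_\zeta$. A \emph{model} $Z=(\Pi,\Gamma)$ consists of a cocycle with values in $G$ and linear maps $\Pi_x:T\to\mathcal D'(\R^d)$ such that $\Pi_x\Gamma_{xy}=\Pi_y$ and $\|\Gamma-1\|_0+\|\Pi\|_0<\infty$.

The space $T$ may contain a distinguished polynomial sector $\bar T$, spanned by the monomials $X^k$ up to some degree, on which $G$ acts by translations. As in \cite{Hai,ST}, all models are then required to be canonical on $\bar T$, so that $\Pi_xX^k=(\cdot-x)^k$ and $\Gamma_{xy}X^k=(X+x-y)^k$. We allow $\bar T=0$.

\subsection{Smooth models and mollifications}
The \emph{connection form} of a smooth cocycle is defined by $\partial_{y_i}\Gamma_{xy}=\Gamma_{xy}\omega_i(y)$. It is flat:
\begin{equation}\label{flat}
\partial_i\omega_l-\partial_l\omega_i+[\omega_i,\omega_l]=0 .
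\end{equation}
We call the cocycle \emph{horizontal} if $(\omega_i)_{>\fs_i}=0$ for all $i$. We call a model \emph{smooth} if $\Gamma$ is smooth and
\begin{equation}\label{density}
(\Pi_x\tau)(y)=p(y)\Gamma_{yx}\tau
\end{equation}
for a smooth $p:\R^d\to T^*$, with $\omega$, $p$ and all their derivatives bounded. The model bounds then force $\Gamma$ to be horizontal and $p$ to vanish on positive homogeneities.

Fix $\eps_0>0$ smaller than $r+\zeta_0$ and smaller than every positive number of the form $\zeta-\beta+n$ with $\zeta,\beta\in A\cup\{0\}$ and $n\in\mathbb Z$. Implicit constants may depend on $\cT$, $\gamma$, $r$, $\eps_0$, the order of a derivative, the kernels fixed below and an upper bound for $\|\Gamma-1\|_0$. They never depend on $\lambda\in(0,1]$. A family of smooth maps $F:\R^d\to\R\oplus\fn$, indexed by $\lambda$, belongs to $\cS^m$ if
\[
\sup_x\,\sn{\partial^kF(x)}{\lambda}\lesssim\lambda^{-m-|k|}\qquad\text{for every }k.
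\]
These classes are stable under $F\mapsto F_\mu$, and we have $\cS^m\cS^n\subset\cS^{m+n}$ and $\partial_i\cS^m\subset\cS^{m+\fs_i}$.

\begin{definition}
A \emph{mollification} of a model $Z$ is a family $(Z^\lambda)_{\lambda\in(0,1]}$ of smooth models for the same regularity structure such that, for $0\le\eps\le\eps_0$, all $k$ and all unit vectors $\tau\in T_\zeta$,
\begin{align}
\|\Gamma-\Gamma^\lambda\|_\eps&\lesssim\lambda^\eps,&\omega_i^\lambda&\in\cS^{\fs_i},\label{M1}\\
\|\Pi-\Pi^\lambda\|_\eps&\lesssim\lambda^\eps\|\Pi\|_0,&\|\partial^kp^\lambda\tau\|_\infty&\lesssim\lambda^{\zeta-|k|}\|\Pi\|_0.\label{M2}
\end{align}
\end{definition}

\begin{remark}
The estimates on the left are of the form considered in \cite{ST}, the case $\eps=0$ being the uniform bound. Those on the right say that $Z^\lambda$ is smooth at scale $\lambda$, and given them the rate is optimal. Indeed, let $d=\fs_1=1$ and $\Gamma_{xy}\tau=\tau+(|x|^\alpha-|y|^\alpha)\one$, where $\tau$ has homogeneity $\alpha\in(0,1)$. If $\omega^\lambda\in\cS^1$, then $|\Gamma^\lambda_{x0}\tau-\tau|\lesssim\lambda^{\alpha-1}|x|$. Taking $x=c\lambda$ with $c$ small gives $\|\Gamma-\Gamma^\lambda\|_\eps\gtrsim\lambda^\eps$.
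\end{remark}

\subsection{An obstruction}\label{sec_obstruction}
Does every model admit a mollification? For $d\ge2$ it does not, because horizontality is a nonlinear system of differential equations whose solutions can have stable singularities. We use the area-preserving double cover
\[
\Phi=u+iv:\mathbb C\to\mathbb C,\qquad\Phi(z)=\frac{z^2}{\sqrt2\,|z|},
\]
a Lipschitz map which is well known in nonlinear elasticity \cite{Ball}.

\begin{lemma}\label{lem_winding}
No $C^1$ map $\Phi'$ with positive Jacobian on the disc $\{|z|\le\frac12\}$ satisfies $|\Phi'-\Phi|\le\frac1{20}$ on that disc.
\end{lemma}

\begin{proof}
Let $D=\{|z|<0.3\}$ and $\Omega=\{|z|<\frac12:\Phi'(z)\in D\}$. Since $|\Phi'|>0.3$ for $|z|=\frac12$, the local diffeomorphism $\Phi':\Omega\to D$ is proper, hence a covering. As $D$ is simply connected, $\Phi'$ is injective on each component of $\Omega$, and in particular on $\{|z|\le\frac14\}\subset\Omega$. But the image of the circle $|z|=\frac14$ winds twice around $0$, so $\Phi'$ has two zeros inside it.
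\end{proof}

\begin{prop}\label{prop_counter}
Let $d\ge2$, $\fs_1=\fs_2=1$ and $\frac12<\alpha<1$. There is a regularity structure, consisting of the polynomials and five vectors of homogeneities $\alpha$ and $2\alpha$, with a model $Z$ and a constant $c_0>0$ such that
\[
\|\Gamma-\Gamma'\|_\eps\ge c_0,\qquad0\le\eps\le2\alpha-1,
\]
for every model $Z'$ in which all $\Pi'_x\tau$ are smooth functions.
\end{prop}

\begin{proof}
We take $d=2$ and identify $\R^2$ with $\mathbb C$; further variables play no role. Add to the polynomials vectors $U,V$ of homogeneity $\alpha$ and $W,H_1,H_2$ of homogeneity $2\alpha$, and write $H=H_1+iH_2$. Let $G$ be the group of the maps which translate polynomials by $h$ and satisfy
\begin{gather*}
U\mapsto U+a\one,\qquad V\mapsto V+b\one,\qquad W\mapsto W+aV-(\re m)X_2+c\one,\\
H\mapsto H+m(X_1+iX_2)+n\one,
\end{gather*}
where $a,b,c\in\R$ and $h,m,n\in\mathbb C$.

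In polar coordinates one finds $u\,dv-v\,du=x_1dx_2-x_2dx_1$. Hence $w=\frac12(uv-x_1x_2)$ satisfies $dw=u\,dv-x_1dx_2$. Put
\begin{gather*}
\Pi_xU=u-u(x),\qquad\Pi_xV=v-v(x),\qquad\Pi_xH(z)=\tfrac12(z-x)^2,\\
\Pi_xW(z)=w(z)-w(x)-u(x)\big(v(z)-v(x)\big)+x_1(z_2-x_2).
\end{gather*}
The differential of $\Pi_xW$ is $(u-u(x))\,dv-(z_1-x_1)\,dz_2$, so $|\Pi_xW(z)|\lesssim|z-x|^2$. We have $\Pi_y=\Pi_x\Gamma_{xy}$, where $\Gamma_{xy}\in G$ has the parameters
\begin{equation}\label{param}
h=m=x-y,\quad a+ib=\Phi(x)-\Phi(y),\quad c=\Pi_yW(x),\quad n=\tfrac12(x-y)^2 .
\end{equation}
Since $\Pi_x$ is injective, $\Gamma$ is a cocycle. The analytic bounds hold because $\alpha<1$.

Let $Z'$ be as in the statement. Write $u',v',w',\eta$ for the images of $U,V,W,H$ under $\Pi_0'$, and $a(x),b(x),m(x)$ for the parameters of $\Gamma'_{x0}$. The functions $\Pi'_xU$ and $\Pi'_xV$ vanish at $x$. Since $2\alpha>1$, so do the differentials of $\Pi'_xW$ and $\Pi'_xH$. From $\Pi'_0=\Pi'_x\Gamma'_{x0}$ we obtain
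\[
a=u',\qquad b=v',\qquad dw'=u'\,dv'-(\re m)\,dx_2,\qquad d\eta=m\,dz .
\]
Thus $\eta$ and $m$ are holomorphic, and $\Phi'=u'+iv'$ has Jacobian $\re(dm/dz)$. If $\|\Gamma-\Gamma'\|_\eps$ is small enough, then $|\Phi'-\Phi|$ and $|m(z)-z|$ are at most $\frac1{20}$ on the unit disc. Cauchy's estimate gives $|dm/dz-1|\le\frac1{10}$ for $|z|\le\frac12$, which contradicts Lemma \ref{lem_winding}.
\end{proof}

\begin{remark}
There are also counterexamples without the vectors $X_i$. The maps with $m=0$ act on $\langle\one,U,V,W\rangle$ as the Heisenberg group $\mathbb H$, and every $\alpha$-H\"older map $\R^2\to\mathbb H$ for the Carnot metric defines a model. By Wenger and Young \cite[Theorem 1.1]{WY}, for $\alpha<\frac23$ every $\alpha$-H\"older map from a subset of $\R^2$ to $\mathbb H$ has an $\alpha$-H\"older extension to $\R^2$. Apply this to the closed horizontal lift of a symmetric figure eight. Any uniformly close pair $(u',v')$ covers an open set, by a winding number argument. For $\alpha>\frac12$ a smooth model has $du'\wedge dv'=0$, so Sard's theorem excludes this.
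\end{remark}

\subsection{Mollifying a cocycle}
From now on $Z=(\Pi,\Gamma)$ is a fixed model. A \emph{gauge} is a family of maps $E:\R^d\to1+\fn$, indexed by $\lambda$, with $\sup_x\sn{E(x)}{\lambda}\lesssim1$. It defines the cocycle $\Gamma^E_{xy}=E(x)^{-1}\Gamma_{xy}E(y)$. Products of gauges are gauges.

\begin{lemma}\label{lem_scales}
\begin{enumerate}[(i)]
\item If $E$ is a gauge and $\eps$ is at most the smallest weight in $\fn$, then $\sn{\Gamma^E_{xy}-\Gamma_{xy}}{\delta}\lesssim(\lambda/\delta)^\eps$ whenever $\max(\lambda,\ns{x-y})\le\delta\le1$.
\item If $\Gamma'$ is a smooth horizontal cocycle with $\omega_i\in\cS^{\fs_i}$, then $\sn{\Gamma'_{xy}}{\delta}\lesssim1$ for $\delta=\ns{x-y}\le\lambda$.
\end{enumerate}
In particular, if $\Gamma^E$ is smooth and horizontal with $\omega_i\in\cS^{\fs_i}$, then it satisfies \eqref{M1}.
\end{lemma}

\begin{proof}
For (i), use $\sn{E^{\pm1}-1}{\delta}\le(\lambda/\delta)^\eps\sn{E^{\pm1}-1}{\lambda}$ and $\sn{\Gamma_{xy}}{\delta}\lesssim1$. For (ii), the path $g(t)=\Gamma'_{x,x+t(y-x)}$ solves
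\begin{equation}\label{ode}
\dot g(t)=g(t)\sum_i(y_i-x_i)\,\omega_i(x+t(y-x)),\qquad g(0)=1.
\end{equation}
We have $|y_i-x_i|\le\delta^{\fs_i}$, and horizontality gives $\delta^{\fs_i}\sn{\omega_i}{\delta}\le\lambda^{\fs_i}\sn{\omega_i}{\lambda}\lesssim1$. Gronwall's lemma concludes.
\end{proof}

Fix an even smooth function $\phi$ of integral $1$, supported in the unit ball. In place of convolution we use the barycentre of Buser and Karcher \cite[\S8.1]{BK}. Its recursive solvability in nilpotent groups is known, see \cite{CD}, but we need the form of the solution.

\begin{lemma}\label{lem_bary}
Suppose that $\Gamma$ takes values in $\exp\fg$ for a closed Lie subalgebra $\fg\subset\fn$. The equation
\begin{equation}\label{bary}
\int\phi^\lambda_x(y)\log\big(E(x)^{-1}\Gamma_{xy}\big)\,dy=0
\end{equation}
has a unique solution $E(x)\in1+\fn$. It is a gauge with values in $\exp\fg$ and is the identity on $\bar T$. The cocycle $B=\Gamma^E$ is smooth, and its connection form satisfies $\omega_i\in\cS^{\fs_i}$.
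\end{lemma}

\begin{proof}
Let $\nu=\phi^\lambda_x\,dy$ and let $\ell:\R^d\to\fn$ be continuous. The equation $\int\log(e^{-m}e^\ell)\,d\nu=0$ can be written as
\[
m=\int\big(m+\log(e^{-m}e^{\ell})\big)\,d\nu .
\]
By the Baker--Campbell--Hausdorff formula, the integrand is $\ell$ plus iterated brackets of $m$ and $\ell$. Its part of weight $\mu$ therefore only involves parts of $m$ of smaller weight. So there is a unique solution, and iteration from $m=0$ reaches it in boundedly many steps. It has the form of a finite sum
\begin{equation}\label{baryformula}
m=\sum_n\int L_n\big(\ell(y_1),\dots,\ell(y_n)\big)\prod_{j=1}^n\phi^\lambda_x(y_j)\,dy_j ,
\end{equation}
where the $L_n$ are universal multilinear Lie polynomials.

Let $m_z(x)\in\fg$ be the solution for $\ell(y)=\log\Gamma_{zy}$. Then $E(x)=\exp m_x(x)$, and uniqueness gives $\exp m_z(x)=\Gamma_{zx}E(x)$. In \eqref{baryformula} the point $x$ only occurs in the kernels. Hence $m_z$ is smooth, and $\sn{\partial^km_z(x)}{\lambda}\lesssim\lambda^{-|k|}$ at $x=z$, because $\sn{\log\Gamma_{zy}}{\lambda}\lesssim1$ for $\ns{y-z}\le\lambda$. Thus $E$ is a gauge. For every $z$ we have $B_{xy}=e^{-m_z(x)}e^{m_z(y)}$ and $\omega_i=e^{-m_z}\partial_ie^{m_z}$. Differentiating and then evaluating at $z$ gives $\omega_i\in\cS^{\fs_i}$.

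On $\bar T$, the operator $\log\Gamma_{xy}$ is linear in $x-y$. As $\phi$ is even, uniqueness gives $E(x)=1$ there.
\end{proof}

If $\dim T<\infty$, the hypothesis of Lemma \ref{lem_bary} always holds with $\exp\fg\subset G$. Indeed, $\Gamma$ is continuous, so it takes values in the path component of $1$ in $G$. By Yamabe's theorem \cite{Yam}, a path-connected subgroup of a Lie group is a connected Lie subgroup, and in $1+\fn$ such a subgroup is of the form $\exp\fg$.

In what follows $B$ and $\omega$ are those of Lemma \ref{lem_bary}, and $\fk$ is the ideal of elements of $\fg$ that vanish on $\bar T$. Call $A$ \emph{narrow} if it splits into clusters of diameter at most $\min_i\fs_i$, separated by gaps larger than $\max_i\fs_i$.

\begin{lemma}\label{lem_narrow}
If $A$ is narrow, then $\Gamma^\lambda=B$ satisfies \eqref{M1}.
\end{lemma}

\begin{proof}
Let $Q$ be the projection onto the homogeneities in one cluster. All weights of $[\Gamma_{yz},Q]$ exceed $\max_i\fs_i$, so this commutator is $o(|y-z|)$ for the Euclidean distance. Since
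\[
\Gamma_{xz}Q\Gamma_{zx}-\Gamma_{xy}Q\Gamma_{yx}=\Gamma_{xy}[\Gamma_{yz},Q]\Gamma_{zx},
\]
the map $y\mapsto\Gamma_{xy}Q\Gamma_{yx}$ has derivative zero. So $\Gamma$ commutes with every such $Q$, and by \eqref{baryformula} so does $B$. All weights of $\omega$ are then at most $\min_i\fs_i$, and Lemma \ref{lem_scales} applies.
\end{proof}

\subsection{Making the cocycle horizontal}
In general $B$ is not horizontal. We give three ways of correcting it. On the line, one can discard part of $\omega$ and integrate the rest.

\begin{lemma}\label{lem_line}
If $d=1$ and $\dim T<\infty$, there are smooth cocycles $\Gamma^\lambda$ with values in $G$, canonical on $\bar T$, which satisfy \eqref{M1}.
\end{lemma}

\begin{proof}
Write $\fs=\fs_1$ and $\fh=\{a\in\fg:a_{>\fs}=0\}$. We claim that $\fg=\fh+\fk$. If $X\notin\bar T$, then $\fk=\fg$. Otherwise $\fk$ is the kernel of the linear form $a\mapsto aX$. If $\fh\subset\fk$, then $|aX|\lesssim\|a_{>\fs}\|$ on $\fg$, and $a=\log\Gamma_{xy}$ gives the contradiction $|x-y|=o(|x-y|)$. This proves the claim.

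Choose a complement of $\fh$ in $\fg$ contained in $\fk$, and let $\theta$ be the component of $\omega$ in it. The map $a\mapsto a_{>\fs}$ is injective on this complement. Hence $\theta_{>\fs}=\omega_{>\fs}$ and $\|\partial^k\theta\|\lesssim\|\partial^k\omega_{>\fs}\|\lesssim\lambda^{\eps_0-|k|}$. It follows that $\theta\in\cS^{\fs}$ and that, for $\lambda\le\delta\le1$,
\[
\delta^{\fs}\sn{\theta}{\delta}\lesssim\lambda^{\eps_0}+\sum_{\mu>\fs}(\lambda/\delta)^{\mu-\fs}\lesssim(\lambda/\delta)^{\eps_0}.
\]
Let $\Gamma^\lambda$ be the cocycle with connection form $\omega-\theta\in\fh$. It is horizontal, takes values in $\exp\fg$, and agrees with $B$ on $\bar T$. Differentiating $z\mapsto\Gamma^\lambda_{xz}B_{zy}$ gives
\[
\Gamma^\lambda_{xy}-B_{xy}=-\int_x^y\Gamma^\lambda_{xz}\,\theta(z)B_{zy}\,dz .
\]
Let $\max(\lambda,\ns{x-y})\le\delta\le1$. Lemma \ref{lem_scales}(i) gives $\sn{B_{zy}}{\delta}\lesssim1$ for $z$ between $x$ and $y$. By Gronwall's lemma $\sn{\Gamma^\lambda_{xy}}{\delta}\lesssim1$, and then $\sn{\Gamma^\lambda_{xy}-B_{xy}}{\delta}\lesssim(\lambda/\delta)^{\eps_0}$. The two parts of Lemma \ref{lem_scales} now give \eqref{M1}.
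\end{proof}

The second correction works in any dimension, but needs enough room in $G$. Suppose that $\dim T<\infty$, that $X_1,\dots,X_d\in\bar T$, and that $G=\exp\fg$ with $\fg$ graded. Since a model exists, there are $P_i\in\fg_{\fs_i}$ acting as $-\partial_{X_i}$ on $\bar T$. Together with $\fk$ they span $\fg$.

\begin{definition}\label{def_jet}
In this situation $G$ is of \emph{jet type} if there are graded ideals $\fk=\fk^0\supset\dots\supset\fk^N=0$ of $\fg$ with $[\fk,\fk^j]\subset\fk^{j+1}$ such that each layer $M=\fk^j/\fk^{j+1}$ has the following property. If $\mu>0$ and $a_i\in M_{\mu+\fs_i}$ satisfy $[P_i,a_l]=[P_l,a_i]$ for all $i,l$, then there is $v\in M_\mu$ with $[P_i,v]=a_i$ for all $i$.
\end{definition}

This is a formal Poincar\'e lemma of the kind used in Spencer's theory of overdetermined systems \cite{Spe}. Examples are given in Proposition \ref{prop_examples}.

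\begin{lemma}\label{lem_jet}
If $G$ is of jet type, there are smooth cocycles $\Gamma^\lambda$ with values in $G$, canonical on $\bar T$, which satisfy \eqref{M1}.
\end{lemma}

\begin{proof}
We replace $E$ by $Ee^v$ a bounded number of times, with $v\in\cS^0$ taking values in $\fk$. Each replacement changes $\omega_i$ to
\[
\omega_i'=e^{-v}\omega_ie^v+e^{-v}\partial_ie^v .
\]
It preserves the conclusions of Lemma \ref{lem_bary} other than \eqref{bary}, and in particular the relation $\omega_i-P_i\in\fk$. By Lemma \ref{lem_scales} it suffices to make $\theta_i=(\omega_i)_{>\fs_i}$ vanish. Initially $\theta_i\in\fk^0$.

Suppose that all $\theta_i$ take values in $\fk^j$, and compute modulo $\fk^{j+1}$. Let $\mu>0$ be such that no $\theta_i$ has a weight above $\mu+\fs_i$, and let $a_i$ be the part of $\theta_i$ of weight $\mu+\fs_i$. As $[\fk,\fk^j]\subset\fk^{j+1}$,
\[
[\omega_i,\omega_l]\equiv[\omega_i-\theta_i,\omega_l-\theta_l]+[P_i,\theta_l]-[P_l,\theta_i].
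\]
The part of weight $\mu+\fs_i+\fs_l$ of \eqref{flat} therefore reads $[P_i,a_l]\equiv[P_l,a_i]$. By Definition \ref{def_jet}, a fixed linear map applied to $(a_i(x))_i$ gives $v(x)\in\fk^j_\mu$ with $[P_i,v]\equiv-a_i$. We have $v\in\cS^0$, since $\|\partial^ka_i\|\lesssim\lambda^{\mu-|k|}$. With this choice
\[
\omega'_i\equiv\omega_i+[P_i,v]+\partial_iv\equiv\omega_i-a_i+\partial_iv .
\]
So the new $\theta_i$ takes values in $\fk^j$, and modulo $\fk^{j+1}$ its weights are smaller than $\mu+\fs_i$. Going down through the finitely many possible values of $\mu$, we reach $\theta_i\in\fk^{j+1}$. Induction on $j$ concludes.
\end{proof}

The third correction applies to an arbitrary structure, after extending it. Now let $\fg$ be the smallest closed graded Lie subalgebra of $\fn$ containing $\log G$.

\begin{definition}
Let $Y_1,\dots,Y_d$ be new variables of homogeneities $\fs_1,\dots,\fs_d$. The \emph{prolongation} $\hat\cT$ of $\cT$ has model space $\hat T=T[Y]_{<\gamma}$. Its group $\hat G$ is generated by the shifts $\sigma_h:Y\mapsto Y+h$ and by the exponentials of the $\R[Y]$-linear operators in
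\[
\fg\oplus\bigoplus_{0<|k|<\mu}Y^k\fk_\mu .
\]
The model $Z$ extends to the model $\hat Z$ given by $\hat\Gamma_{xy}=\Gamma_{xy}\sigma_{x-y}$ and $\hat\Pi_x(Y^k\tau)=(\cdot-x)^k\Pi_x\tau$.
\end{definition}

\begin{remark}
The prolongation preserves the algebraic operations of $T$. Let $\mathcal P:V_1\times\dots\times V_n\to T$ be a bounded homogeneous multilinear map on sectors which commutes with $G$, for instance a product. The elements of $\fn$ that preserve the $V_j$ and satisfy the Leibniz rule for $\mathcal P$ form a closed graded Lie algebra. It contains $\log g$ for $g\in G$, because $\exp(t\log g)$ is polynomial in $t$ and commutes with $\mathcal P$ for integer $t$. So it contains $\fg$, and the $\R[Y]$-multilinear extension of $\mathcal P$ commutes with $\hat G$.
\end{remark}

The next proof uses a factorisation of Birkhoff type. Related factorisations describe the recentring of decorated trees \cite{BHZ,BEF}.

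\begin{lemma}\label{lem_prolong}
There is a gauge $\hat E$ with values in $\hat G$, equal to the identity on $\bar T$, such that $\Gamma^\lambda=\hat\Gamma^{\hat E}$ is smooth and satisfies \eqref{M1} with $\hat\Gamma$ in place of $\Gamma$. Its construction commutes with restriction to sectors.
\end{lemma}

\begin{proof}
In formal series in $Y$, give the term $Y^ka$ with $a\in\fn_\mu$ the \emph{total weight} $\mu-|k|$. Consider the Taylor series
\[
b(x)=\sum_k\frac{Y^k}{k!}\,\partial_y^kB_{xy}\big|_{y=x}\ \in\ \exp\big(\fg[[Y]]\big).
\]
It factorises uniquely as $b=e^ve^u$, where $v$ has only positive and $u$ only non-positive total weights. Indeed, the part of $\log(e^ve^u)$ with coefficients in $\fn_\mu$ is $v_\mu+u_\mu$ plus brackets of parts of smaller weight. This determines $v_\mu$ and $u_\mu$ by induction on $\mu$, and both have coefficients in $\fg_\mu$. On $\bar T$ we have $\log b=-\sum_iY_i\partial_{X_i}$, which has total weight $0$. So the coefficients of $v$ lie in $\fk$, and $e^v\in\hat G$.

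For each $k$, the coefficient of $Y^k$ in $b$ lies in $\cS^{|k|}$. This property is stable under the operations used in the induction, so $v$ has it too. It says exactly that $v\in\cS^0$ as an operator on $\hat T$. Hence $\hat E=Ee^v$ is a gauge, and
\[
\Gamma^\lambda_{xy}=e^{-v(x)}B_{xy}\sigma_{x-y}e^{v(y)}
\]
is smooth with $\omega_i^\lambda\in\cS^{\fs_i}$. Writing $\nabla_i=\partial_{x_i}-\partial_{Y_i}$ for the derivation acting on series, we have
\[
\omega^\lambda_i=-\partial_{Y_i}+e^{-v}\big(\omega_ie^v+\nabla_i(e^v)\big).
\]
The series $B_{0x}b(x)$ is the Taylor series of $y\mapsto B_{0y}$ at $x$, so $\nabla_i$ annihilates it. This means that $\omega_ib+\nabla_ib=0$. Substituting $e^v=be^{-u}$, we get
\[
\omega_i^\lambda=-\partial_{Y_i}+e^u\,\nabla_i(e^{-u}).
\]
The series $e^{\pm u}$ have only non-positive total weights, and $\nabla_i$ raises total weights by at most $\fs_i$. Thus $\Gamma^\lambda$ is horizontal, and Lemma \ref{lem_scales} applies. The last assertion follows from the uniqueness of $E$ and of the factorisation.
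\end{proof}

\subsection{From cocycles to models}
The map $\Pi$ never causes a further obstruction. Call a model \emph{$X$-multiplicative} if $T=T^\circ[X]_{<\gamma}$ for a graded subspace $T^\circ$, containing $\one$ if $\bar T\ne0$, and
\[
\Gamma_{xy}(X^k\tau)=(X+x-y)^k\Gamma_{xy}\tau,\qquad\Pi_x(X^k\tau)=(\cdot-x)^k\Pi_x\tau .
\]

\begin{lemma}\label{lem_Pi}
Let $\Gamma^\lambda$ be smooth cocycles with values in $G$, canonical on $\bar T$, which satisfy \eqref{M1}. Then there are $\Pi^\lambda$ such that $(\Pi^\lambda,\Gamma^\lambda)$ is a mollification of $Z$. If $Z$ is $X$-multiplicative and $\Gamma^\lambda$ satisfies the first of the two identities above, then $\Pi^\lambda$ can be chosen to satisfy the second.
\end{lemma}

The proof is a multiscale argument independent of the preceding ones, and is given in the appendix. Combining Lemma \ref{lem_Pi} with Lemmas \ref{lem_narrow}, \ref{lem_line}, \ref{lem_jet} and \ref{lem_prolong}, we obtain the main result.

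\begin{theorem}\label{thm_main}
Let $\cT=(A,T,G)$ be any regularity structure and let $Z$ be any model for it on $\R^d$, for any scaling.
\begin{enumerate}
\item The model $\hat Z$ on the prolongation $\hat\cT$ admits a mollification by $Y$-multiplicative models.
\item Suppose that $\dim T<\infty$, and that $d=1$, or $A$ is narrow, or $G$ is of jet type. Then $Z$ itself admits a mollification. In particular there are smooth models $Z^\lambda$ with the same $T$ and the same $G$ such that
\[
\|\Gamma-\Gamma^\lambda\|_\eps\lesssim\lambda^\eps,\qquad\|\Pi-\Pi^\lambda\|_\eps\lesssim\lambda^\eps\|\Pi\|_0,\qquad0\le\eps\le\eps_0 .
\]
\end{enumerate}
\end{theorem}

The next proposition, also proved in the appendix, gives two classes of groups of jet type. Neither involves an arithmetic condition on the homogeneities.

\begin{prop}\label{prop_examples}
In the situation of Definition \ref{def_jet}, each of the following conditions implies that $G$ is of jet type.
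\begin{enumerate}[(i)]
\item As a graded group, $G$ is the character group of a commutative Hopf algebra freely generated by the translation parameters $X_i$ and by elements $\tau_{j,k}$ of degree $\alpha_j-|k|$, for $1\le j\le N$ and $|k|<\alpha_j$, and
\[
\Delta\tau_{j,k}-\tau_{j,k}\otimes1-\sum_{|k+l|<\alpha_j}\frac{X^l}{l!}\otimes\tau_{j,k+l}\ \in\ \mathcal H_{j-1}\otimes\mathcal H_{j-1}.
\]
Here $\mathcal H_j$ is generated by the $X_i$ and the $\tau_{j',k}$ with $j'\le j$.
\item Multiplication by the $X_i$ extends to commuting maps $T_\zeta\to T_{\zeta+\fs_i}$, for $\zeta+\fs_i<\gamma$, with $g(X_i\tau)=(gX_i)(g\tau)$ for $g\in G$. Moreover $X_i\fk_\mu\subset\fk$ whenever $\mu>\fs_i$.
\end{enumerate}
\end{prop}

Condition (i) describes the positive coproduct of \cite{BHZ}, with $\tau_{j,k}=\mathcal J_k(\tau_j)$ and trees ordered by number of edges and then by degree. The induction in \cite{BH2} rests on a triangular structure of this kind. If the characters do not act faithfully on $T$, one adjoins to $T$ a truncation of the Hopf algebra; this amounts to regarding the character-valued map as part of the model, as in \cite{BH2}. Condition (ii) holds when $G$ consists of \emph{all} elements of $1+\fn$ that translate $\bar T$ and respect both multiplication by polynomials and a given family of homogeneous $\R[X]$-bilinear products.

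\subsection{Modelled distributions}
The mollification of modelled distributions in \cite[Remark 2.16]{ST} uses the reconstruction operator. This is avoided in \cite{BH2} under structural assumptions. Lemma \ref{lem_prolong} avoids it for every structure and every $\gamma$.

\begin{corollary}
Let $f\in\mathcal D^\gamma_{\infty,\infty}$, and let $\Gamma^\lambda$ be as in Lemma \ref{lem_prolong}. There are smooth $f^\lambda:\R^d\to\hat T$, constructed from $\Gamma$ and $f$ alone, such that $\|f-f^\lambda\|_\infty\lesssim\lambda^\eps$ and
\[
\big|f(x)-\Gamma_{xy}f(y)-f^\lambda(x)+\Gamma^\lambda_{xy}f^\lambda(y)\big|_\zeta\lesssim\lambda^\eps\ns{x-y}^{\gamma-\zeta-\eps}
\]
for $\ns{x-y}\le1$ and all sufficiently small $\eps\ge0$. The constants also depend on the norm of $f$.
\end{corollary}

\begin{proof}
Adjoin to $T$ a vector $F$ of homogeneity $\gamma$, raising the truncation level slightly, and extend $\Gamma$ by $\Gamma_{xy}(F+f(y))=F+f(x)$. The extended cocycle satisfies the model bound. Apply Lemma \ref{lem_prolong} to it, and define $f^\lambda$ by $F+f^\lambda=\hat E^{-1}(F+f)$. Then $\Gamma^\lambda_{xy}(F+f^\lambda(y))=F+f^\lambda(x)$. Hence $f^\lambda$ is smooth, and the expression to be estimated is $(\Gamma_{xy}-\Gamma^\lambda_{xy})F$, to which \eqref{M1} applies. The uniform estimate holds because $\hat E$ is a gauge.
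\end{proof}

\section{The density problem revisited}

\subsection{Which index sets allow mollification}
As conditions on $d$ and $A$, those of Theorem \ref{thm_main}(2) cannot be weakened.

\begin{theorem}\label{thm_class}
Let $\fs=(1,\dots,1)$, and let $A\subset\R$ be a finite set containing $0$ and $1$. Consider the finite-dimensional regularity structures with index set $A$ and with $X_1,\dots,X_d\in\bar T$. The following are equivalent.
\begin{enumerate}[(a)]
\item Either $d=1$, or $A$ contains no $\zeta_1<\zeta_2<\zeta_3$ with $\zeta_2-\zeta_1\le1$, $\zeta_3-\zeta_2\le1$ and $\zeta_3-\zeta_1>1$.
\item Every model of every such structure admits a mollification.
\item For every model of every such structure, $\Gamma$ is a locally uniform limit of cocycles of smooth models.
\end{enumerate}
\end{theorem}

\begin{proof}
Split $A$ at its gaps larger than $1$. If a cluster has diameter larger than $1$, we obtain a triple as in (a): take for $\zeta_1$ its minimum, for $\zeta_3$ its first element above $\zeta_1+1$, and for $\zeta_2$ the predecessor of $\zeta_3$. So a set without such triples is narrow, and (a) implies (b) by Theorem \ref{thm_main}. Clearly (b) implies (c).

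Suppose that (a) fails. Add to the polynomials the vectors $e\in T_{\zeta_1}$, $V,V'\in T_{\zeta_2}$ and $W\in T_{\zeta_3}$, and invariant vectors at the remaining homogeneities. Let $G$ consist of the maps which translate polynomials by $h$, fix $e$, and satisfy
\[
V\mapsto V+be,\qquad V'\mapsto V'+h_2e,\qquad W\mapsto W+aV-h_1V'+ce .
\]
This is the action on $\langle\one,V,X_2,W\rangle$ from Section \ref{sec_obstruction}, with $\re m=h_1$. So the values of $h,a,b,c$ in \eqref{param} define a cocycle. It satisfies the model bound, since $h,a,b$ are $O(|x-y|)$ and $c=O(|x-y|^2)$. We obtain a model by setting $\Pi=0$ on the new vectors.

Let $\Gamma'$ be the cocycle of a smooth model, and let $a(x),b(x),c(x)$ be the parameters of $\Gamma'_{x0}$. The coefficient of $e$ in $\Gamma'_{yx}W$ is $o(|x-y|)$, because $\zeta_3-\zeta_1>1$. Hence $\Gamma'_{y0}W=\Gamma'_{yx}\Gamma'_{x0}W$ gives
\[
c(y)-c(x)=a(x)\big(b(y)-b(x)\big)-x_1(y_2-x_2)+o(|x-y|).
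\]
Thus $da\wedge db=dx_1\wedge dx_2$. By Lemma \ref{lem_winding}, $a+ib$ cannot be close to $\Phi$ on the $(x_1,x_2)$-plane, and (c) fails.
\end{proof}

\subsection{The closure of the smooth models}
We now return to the original seminorms $\|\cdot\|_0$.

\begin{definition}\label{def_diff}
A model is \emph{differentiable} if there are bounded uniformly continuous maps $\varpi_i:\R^d\to\fn_{\fs_i}$ and $q:\R^d\to T_0^*$ such that, with $\ell_x(y)=\sum_i(y_i-x_i)\varpi_i(x)$,
\begin{equation}\label{diff}
\sup_{\ns{x-y}=\delta}\sn{\Gamma_{xy}-e^{\ell_x(y)}}{\delta}\to0,\qquad
\sup\ \delta^{-\zeta}\big|\langle\Pi_x\tau-q(x)\tau,\varphi^\delta_x\rangle\big|\to0
\end{equation}
as $\delta\to0$. Here $q$ is extended by zero to the other homogeneities, and the second supremum runs over $x$, $\varphi\in\mathfrak B^r$ and unit vectors $\tau\in T_\zeta$ with $\zeta\le0$.
\end{definition}

The model $Z$ is differentiable if and only if $\hat Z$ is, with $\hat\varpi_i=\varpi_i-\partial_{Y_i}$ and $\hat q(Y^k\tau)=0$ for $k\ne0$.

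\begin{theorem}\label{thm_closure}
In each case of Theorem \ref{thm_main}, reading $\hat Z$ for $Z$ in case (1), the following are equivalent.
\begin{enumerate}[(a)]
\item $Z$ is a limit of smooth models for $\|\cdot\|_0$.
\item $Z$ is differentiable.
\item The mollification constructed above converges to $Z$ for $\|\cdot\|_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Gamma'$ be a smooth cocycle and $\delta=\ns{x-y}$. By \eqref{ode} and Gronwall's lemma,
\begin{equation}\label{compare}
\sn{\Gamma'_{xy}-e^{\ell_x(y)}}{\delta}\lesssim\max_i\sup_{\ns{z-x}\le\delta}\delta^{\fs_i}\sn{\omega'_i(z)-\varpi_i(x)}{\delta}
\end{equation}
as long as the right side is at most $1$.

\emph{(a) implies (b).} By \eqref{compare} and \eqref{density}, a smooth model is differentiable, with $\varpi_i=(\omega_i)_{\fs_i}$ and $q=p|_{T_0}$. For two differentiable models, \eqref{diff} gives $\|\varpi_i-\varpi_i'\|_\infty\le\|\Gamma-\Gamma'\|_0$ and $\|q-q'\|_\infty\lesssim\|\Pi-\Pi'\|_0$. So differentiability passes to limits.

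\emph{(b) implies (c).} Go from $x$ to $x+\delta^{\fs_i}e_i+\delta^{\fs_l}e_l$ along the coordinate directions in both orders, and let $\delta\to0$ in \eqref{diff}. This shows that $e^{\varpi_i(x)}$ and $e^{\varpi_l(x)}$ commute, hence so do their logarithms. For fixed $x$, the formula $(y,z)\mapsto\exp(\ell_x(z)-\ell_x(y))$ therefore defines a cocycle. Its connection form is the constant $\varpi(x)$, and it is unchanged by the construction of Lemma \ref{lem_bary}, because $\phi$ is even.

By \eqref{diff}, $\sn{\log\Gamma_{xy}-\ell_x(y)}{\lambda}\to0$ as $\lambda\to0$, uniformly over $\ns{x-y}\le\lambda$. Comparing \eqref{baryformula} for the two cocycles, we find that the connection form of $B$ satisfies, uniformly on $\R^d$,
\begin{equation}\label{small}
\lambda^{\fs_i}\sn{\omega_i-\varpi_i}{\lambda}\to0,\qquad\lambda^{\fs_i+|k|}\sn{\partial^k\omega_i}{\lambda}\to0\quad(k\ne0).
\end{equation}
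Say that a family is $o(\cS^m)$ if the constants in the definition of $\cS^m$ tend to $0$ with $\lambda$. By \eqref{small}, $(\omega_i)_{>\fs_i}$ is $o(\cS^{\fs_i})$. The correction $\theta$ in Lemma \ref{lem_line} and each correction $v$ in Lemma \ref{lem_jet} are linear functions of these parts. So they are $o(\cS^{\fs})$ and $o(\cS^0)$ respectively, and \eqref{small} persists after each step. In Lemma \ref{lem_prolong}, $v$ is a polynomial function of the coefficients of $b$ which respects total weights and vanishes at $b=\exp\sum_iY_i\varpi_i(x)$. By \eqref{small} it is again $o(\cS^0)$. In all cases, therefore, $\lambda^{\fs_i}\sn{\omega_i^\lambda-\varpi_i}{\lambda}\to0$, with $\hat\varpi$ for $\varpi$ in case (1).

Fix $L\ge1$. Since $\omega_i^\lambda-\varpi_i$ has no weights above $\fs_i$, we get $\delta^{\fs_i}\sn{\omega^\lambda_i-\varpi_i}{\delta}\to0$ uniformly over $\delta\le L\lambda$. By \eqref{compare}, \eqref{diff} and the uniform continuity of $\varpi$, we have $\sn{\Gamma_{xy}-\Gamma^\lambda_{xy}}{\delta}\to0$ uniformly over $\delta=\ns{x-y}\le L\lambda$. For larger $\delta$ this quantity is $O(L^{-\eps_0})$ by \eqref{M1}. Hence $\|\Gamma-\Gamma^\lambda\|_0\to0$. The convergence of $\Pi^\lambda$ is deduced from this in Section \ref{sec_strong}.

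That (c) implies (a) is clear.
\end{proof}

\section{Consequences for rough paths}
Let $G_N$ be the group of characters, truncated at level $N$, of a connected graded commutative Hopf algebra with finite-dimensional components. The shuffle and Connes--Kreimer algebras give weakly geometric and branched rough paths. Let $N\alpha\le1$, equality being allowed. Let $\mathbf X:\R\to G_N$ be an $\alpha$-H\"older rough path, so that $\mathbf X_{st}=\mathbf X_s^{-1}\mathbf X_t$ satisfies $|\langle\mathbf X_{st},\tau\rangle|\lesssim|t-s|^{\alpha|\tau|}$ for $|t-s|\le1$. Componentwise convolution, as in \cite[Section 5]{ST}, does not preserve the character property in general. The barycentre does.

\begin{corollary}
The equation
\[
\int\phi^\lambda_t(s)\log\big((\mathbf X^\lambda_t)^{-1}\mathbf X_s\big)\,ds=0
\]
defines a smooth path $\mathbf X^\lambda$ in $G_N$. For $|t-s|\le1$ and $1\le|\tau|\le N$,
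\[
|\langle\mathbf X_{st}-\mathbf X^\lambda_{st},\tau\rangle|\lesssim|t-s|^{\alpha|\tau|}\min\big(1,\lambda/|t-s|\big)^\alpha .
\]
Moreover $\mathbf X^\lambda\to\mathbf X$ in the $\alpha$-H\"older rough path metric if and only if the following hold uniformly in $s$ as $t\to s$: $\langle\mathbf X_{st},\tau\rangle=o(|t-s|^{\alpha|\tau|})$ when $0<\alpha|\tau|<1$, and $\langle\mathbf X_{st},\tau\rangle/(t-s)$ converges when $\alpha|\tau|=1$.
\end{corollary}

\begin{proof}
Let $T$ be the truncated dual algebra, with level $n$ placed in homogeneity $-n\alpha$. Let $\Gamma_{st}$ be left multiplication by $\mathbf X_{st}$, and let $\Pi=0$. The index set is narrow, the smallest weight is $\alpha$, and $\mathbf X^\lambda_t=\mathbf X_tE(t)$. Apply Lemmas \ref{lem_scales}, \ref{lem_bary} and \ref{lem_narrow} and Theorem \ref{thm_closure}. The limit in the last condition is uniformly continuous in $s$, being a uniform limit of uniformly continuous functions.
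\end{proof}

The paths $\mathbf X^\lambda$ are smooth rough paths in the sense of \cite{BFPP}. Unlike the geodesic approximations of \cite{FV}, they are in general not the canonical lifts of their first level, which is $\phi^\lambda*X$. On the other hand they are given by the local formula \eqref{baryformula}, which commutes with time shifts and with Lie group homomorphisms. For $N\alpha<1$, the convergence criterion is the analogue of the Wiener-type characterisation in \cite{FV}.

\section{Appendix}

\subsection{Proof of Lemma \ref{lem_Pi}}
The telescoping sums below are modelled on the proof of the reconstruction theorem by Caravenna and Zambotti \cite{CZ}. We apply them to the difference of two models, where the loss of $\eps$ removes the logarithm that would otherwise occur at homogeneity $0$.

Normalise $\|\Pi\|_0=1$, fix $0<\eps\le\eps_0$, and write $\Gamma'=\Gamma^\lambda$. By the cocycle identity, the bounds on $\Gamma$, $\Gamma'$ and $\Gamma-\Gamma'$ extend to distances up to $3$. We construct $p$, independently of $\eps$, and set $\Pi'_x\tau(y)=p(y)\Gamma'_{yx}\tau$. Then $\Pi'_x\Gamma'_{xy}=\Pi'_y$ holds automatically. We put $p=0$ on positive homogeneities, and prove by induction on $\zeta$ that, for unit vectors $\tau\in T_\zeta$,
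\begin{align}
\|\partial^kp\,\tau\|_\infty&\lesssim\lambda^{\zeta-|k|},\label{P1}\\
|\langle(\Pi_x-\Pi'_x)\tau,\varphi^\delta_x\rangle|&\lesssim\delta^\zeta\min(1,\lambda/\delta)^\eps .\label{P2}
\end{align}
For $\delta\le\lambda$, \eqref{P2} follows from \eqref{P1}, because for $\ns{y-x}\le\delta$
\begin{equation}\label{smallscale}
|\Pi'_x\tau(y)|\lesssim\sum_{\beta\le\min(\zeta,0)}\lambda^\beta\delta^{\zeta-\beta}\lesssim\delta^\zeta .
\end{equation}

\emph{Step 1: coherence.} The function $F_x(y)=p(y)(\Gamma'_{yx}\tau-\tau)$ only involves lower homogeneities, so it is already defined. Put $H_x=\Pi_x\tau-F_x$. Then
\[
H_x-H_y=\Pi_y(\Gamma_{yx}-\Gamma'_{yx})\tau+(\Pi_y-\Pi'_y)(\Gamma'_{yx}\tau-\tau).
\]
Let $t\le1$ and $\rho=\ns{x-y}\le2$. By \eqref{M1} and the induction hypothesis,
\begin{equation}\label{coh}
\begin{split}
|\langle H_x-H_y,\varphi^t_y\rangle|&\lesssim\lambda^\eps\sum_{\beta<\zeta}\big(t^\beta\rho^{\zeta-\beta-\eps}+t^{\beta-\eps}\rho^{\zeta-\beta}\big)\\
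&\lesssim\lambda^\eps t^{\zeta_0-\eps}(t+\rho)^{\zeta-\zeta_0}.
\end{split}
\end{equation}
The same holds with $0$ in place of $\eps$.

\emph{Step 2: kernels.} Let $\psi$ be smooth, even and supported in $\{\ns x\le\frac12\}$, with integral $1$ and vanishing moments of orders $1,\dots,r$. Let $\psi_n=\psi_0^{2^{-n}}$ denote its rescaling at scale $2^{-n}$ about the origin, for $n\ge0$, and let $\psi_{-1}=0$. Put
\[
\check\psi_n=\psi_n-\psi_{n-1},\qquad\hat\psi_n=\psi_n+\psi_{n-1},\qquad\hat\psi_{n,y}=\hat\psi_n(\cdot-y).
\]
Then $\check\psi_n*\hat\psi_n=\psi_n*\psi_n-\psi_{n-1}*\psi_{n-1}$, so every distribution $H$ satisfies
\[
\langle H,\varphi\rangle=\sum_{n\ge0}\int(\check\psi_n*\varphi)(y)\,\langle H,\hat\psi_{n,y}\rangle\,dy .
\]
From now on $t=2^{-n}$. The function $\check\psi_n*\varphi^\delta_x$ is supported in $\{\ns{y-x}\le\delta+t\}$, and by Taylor's formula its $L^1$ norm is $\lesssim\min(1,t/\delta)^r$. Define
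\[
R_n=\int(\check\psi_n*\varphi^\delta_x)(y)\,\langle H_x-H_y,\hat\psi_{n,y}\rangle\,dy .
\]
By \eqref{coh},
\begin{equation}\label{Rn}
|R_n|\lesssim
\begin{cases}
\lambda^\eps t^{\zeta-\eps},&t\ge\delta,\\
\lambda^\eps\delta^{\zeta-\eps}(t/\delta)^{r+\zeta_0-\eps},&t<\delta .
\end{cases}
\end{equation}

\emph{Step 3: the case $\zeta\le0$.} Define the smooth function, linear in $\tau$,
\[
p\,\tau=u=\sum_{t\ge\lambda}\check\psi_n*h_n,\qquad h_n(y)=\langle H_y,\hat\psi_{n,y}\rangle .
\]
Then $(\Pi_x-\Pi'_x)\tau=H_x-u$. For $\delta\ge\lambda$ we write
\begin{equation}\label{split}
\langle H_x-u,\varphi^\delta_x\rangle=\sum_{t\ge\lambda}R_n+\sum_{t<\lambda}\int(\check\psi_n*\varphi^\delta_x)(y)\,\langle H_x,\hat\psi_{n,y}\rangle\,dy .
\end{equation}
Since $\zeta-\eps<0<r+\zeta_0-\eps$, the first sum is $\lesssim\lambda^\eps\delta^{\zeta-\eps}$. In the second sum we have
\[
|\langle H_x,\hat\psi_{n,y}\rangle|\lesssim t^{\zeta_0}\delta^{\zeta-\zeta_0}.
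\]
For the term $\Pi_x\tau=\Pi_y\Gamma_{yx}\tau$ this follows from the model bounds. For $F_x$ it follows from \eqref{P1}, which gives $|F_x|\lesssim\lambda^{\zeta_0}\delta^{\zeta-\zeta_0}$ within distance $3\delta$ of $x$. So the second sum is $\lesssim\delta^\zeta(\lambda/\delta)^{r+\zeta_0}$. This proves \eqref{P2} for $\delta\ge\lambda$.

It remains to prove \eqref{P1}. Within distance $\lambda$ of $x$ we have $|F_x|\lesssim\lambda^\zeta$. So \eqref{P2} at $\delta=\lambda$ gives $|\langle u,\varphi^\lambda_x\rangle|\lesssim\lambda^\zeta$ for all $x$ and $\varphi$. For $t\ge\lambda$, the identity $\varphi^t_y=\int\varphi^t_y\,\phi^\lambda_z\,dz$ writes $\varphi^t_y$ as a superposition, of bounded total mass, of test functions at scale $\lambda$. Hence $|\langle u,\varphi^t_y\rangle|\lesssim\lambda^\zeta$ as well, and
\[
|h_n(y)|\le|\langle H_y-u,\hat\psi_{n,y}\rangle|+|\langle u,\hat\psi_{n,y}\rangle|\lesssim t^\zeta+\lambda^\zeta\lesssim\lambda^\zeta .
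\]
For $k\ne0$ this yields $\|\partial^ku\|_\infty\lesssim\sum_{t\ge\lambda}t^{-|k|}\lambda^\zeta\lesssim\lambda^{\zeta-|k|}$. Finally,
\[
|u(x)|\lesssim|\langle u,\phi^\lambda_x\rangle|+\sum_i\lambda^{\fs_i}\|\partial_iu\|_\infty\lesssim\lambda^\zeta .
\]

\emph{Step 4: the case $\zeta>0$.} Now $H_x=(\Pi_x-\Pi'_x)\tau$. For any $\delta\le1$ put
\[
I_n=\int\varphi^\delta_x(z)\,\big\langle H_x-H_z,(\psi_n*\psi_n)(\cdot-z)\big\rangle\,dz .
\]
By \eqref{smallscale}, the contribution of $H_z$ is $O(t^\zeta)$ for $t\le\lambda$. Hence $I_n\to\langle H_x,\varphi^\delta_x\rangle$. If $\delta/2<t\le\delta$, then $|I_n|\lesssim\lambda^\eps\delta^{\zeta-\eps}$ by \eqref{coh}. For larger $n$,
\[
I_n-I_{n-1}=R_n+\iint\varphi^\delta_x(z)\,\check\psi_n(y-z)\,\langle H_y-H_z,\hat\psi_{n,y}\rangle\,dy\,dz ,
\]
and the double integral is $\lesssim\lambda^\eps t^{\zeta-\eps}$ by \eqref{coh}. Since $\zeta>\eps$, summing with \eqref{Rn} gives $|\langle H_x,\varphi^\delta_x\rangle|\lesssim\lambda^\eps\delta^{\zeta-\eps}$. The argument also works with $0$ in place of $\eps$. This proves \eqref{P2} and completes the induction.

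\emph{Step 5: polynomials.} For $\tau=\one$ we have $H_x=1$, so the $h_n$ are constant and $u=1$. Hence $\Pi'$ is canonical on $\bar T$. In the $X$-multiplicative case we use Step 3 only for $\tau\in T^\circ$, and set $p(X^k\tau)=0$ for $k\ne0$. Then $\Pi'_x(X^k\tau)=(\cdot-x)^k\Pi'_x\tau$, and \eqref{P2} for $X^k\tau$ follows from \eqref{P2} for $\tau$. \qed

\subsection{End of the proof of Theorem \ref{thm_closure}}\label{sec_strong}
Let $Z$ be differentiable and $\|\Gamma-\Gamma^\lambda\|_0\to0$. Take $\eps=\eps_0/2$. Interpolating with \eqref{M1} gives $\|\Gamma-\Gamma^\lambda\|_\eps=o(\lambda^\eps)$. We show by induction on $\zeta$ that \eqref{P2} holds with an additional factor $o(1)$, and that $\|(p-q)\tau\|_\infty=o(\lambda^\zeta)$. Here $o(1)$ refers to $\lambda\to0$ and is uniform in all other variables. The first assertion gives $\|\Pi-\Pi^\lambda\|_0\to0$.

By the induction hypothesis, \eqref{coh} and \eqref{Rn} gain a factor $o(1)$, both with the exponent $\eps$ and with the exponent $0$. For $\zeta>0$, Step 4 then gives the claim.

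Let $\zeta\le0$ and $\delta\ge\lambda$. The first sum in \eqref{split} gains a factor $o(1)$. In the second sum, \eqref{diff} and the induction hypothesis on $p$ give
\[
\langle H_x,\hat\psi_{n,y}\rangle=2q(y)\tau+o(1)\,t^{\zeta_0}\delta^{\zeta-\zeta_0}.
\]
The first term is present only for $\zeta=0$. As $\check\psi_n$ has integral zero for $n\ge1$, we may replace $q(y)$ by $q(y)-q(x)$. This term therefore contributes at most a constant times
\[
(\lambda/\delta)^r\sup_{\ns{y-x}\le2\delta}\|q(y)-q(x)\|=o(1)\,(\lambda/\delta)^\eps ,
\]
as one sees by distinguishing $\delta\le\sqrt\lambda$ from $\delta>\sqrt\lambda$. This improves \eqref{P2} for $\delta\ge\lambda$.

Taking $\delta=\lambda$ and using \eqref{diff} again, we get $\langle u-q(x)\tau,\varphi^\lambda_x\rangle=o(\lambda^\zeta)$. Test against $\phi^{c\lambda}_x$ for fixed $c\in(0,1)$, and use \eqref{P1} for the first derivatives. This gives $|u(x)-q(x)\tau|\le o(\lambda^\zeta)+Cc\lambda^\zeta$ with $C$ independent of $c$. Hence $\|(p-q)\tau\|_\infty=o(\lambda^\zeta)$.

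For $\ns{y-x}\le\delta\le\lambda$, the computation \eqref{smallscale} now gives $\Pi'_x\tau(y)=q(x)\tau+o(1)\delta^\zeta$. With \eqref{diff}, this improves \eqref{P2} for $\delta\le\lambda$. In the $X$-multiplicative case, $p$ and $q$ both vanish on $X^k\tau$ for $k\ne0$, and the claim for $X^k\tau$ follows from the claim for $\tau$. \qed

\subsection{Proof of Proposition \ref{prop_examples}}
(i) Let $\fk^j$ consist of the infinitesimal characters that vanish on $\mathcal H_j$. For $a\in\fg$ and $v\in\fk^{j-1}$, the bracket $[a,v]=(a\otimes v-v\otimes a)\Delta$ vanishes on $\mathcal H_{j-1}$, and
\[
[a,v](\tau_{j,k})=\sum_ia(X_i)\,v(\tau_{j,k+e_i}).
\]
So the $\fk^j$ are ideals with $[\fk,\fk^{j-1}]\subset\fk^j$. The map $v\mapsto\sum_kv(\tau_{j,k})X^k/k!$ identifies $\fk^{j-1}/\fk^j$ with the polynomials of degree less than $\alpha_j$. Weight $\mu$ corresponds to degree $\alpha_j-\mu$, and $\ad P_i$ corresponds to $-\partial_i$. The required property is thus the Poincar\'e lemma for polynomials.

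(ii) Let $C^0=\fk$ and $C^{j+1}=[\fk,C^j]$. Let $\fk^j$ be spanned by the operators $X^kc$ with $c\in C^j$ homogeneous of weight larger than $|k|$. Then $\fk^0=\fk$. Elements of $\fk$ commute with multiplication by $X_l$, and
\[
[P_i,X^kc]=X^k[P_i,c]-k_iX^{k-e_i}c .
\]
Hence the $\fk^j$ are graded ideals with $[\fk,\fk^j]\subset\fk^{j+1}$.

On a layer $M$, the operators $D_i=-\ad P_i$ commute, because $[P_i,P_l]\in\fk$. They satisfy $D_iX_l=X_lD_i+\delta_{il}$ on $M_\mu$ for $\mu>\fs_l$. The operator $\cE=\sum_lX_lD_l$ preserves each $M_\mu$, and $D_i\cE=(\cE+1)D_i$. Suppose that $\cE w=\kappa w$ with $w\ne0$, and choose $k$ with $D^kw\ne0$ and $n=\sum_ik_i$ maximal. Then $0=\cE D^kw=(\kappa-n)D^kw$, so $\kappa\ge0$. Thus $\cE+1$ and $\cE+2$ are invertible.

Given $a_i$ as in Definition \ref{def_jet}, put $a_i'=(\cE+1)^{-1}a_i$. Then $D_la'_i=(\cE+2)^{-1}D_la_i$ is symmetric in $i$ and $l$. Therefore $v=-\sum_lX_la'_l\in M_\mu$ satisfies $[P_i,v]=a'_i+\cE a'_i=a_i$. \qed

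\begin{thebibliography}{BFPP22}

\bibitem[BH21a]{BH1} I.~Bailleul and M.~Hoshino, \emph{Paracontrolled calculus and regularity structures I}, J. Math. Soc. Japan \textbf{73} (2021), 553--595.

\bibitem[BH21b]{BH2} I.~Bailleul and M.~Hoshino, \emph{Paracontrolled calculus and regularity structures II}, J. \'Ec. polytech. Math. \textbf{8} (2021), 1275--1328; arXiv:1912.08438.

\bibitem[Bal81]{Ball} J.~M. Ball, \emph{Global invertibility of Sobolev functions and the interpenetration of matter}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{88} (1981), 315--328.

\bibitem[BFPP22]{BFPP} C.~Bellingeri, P.~K. Friz, S.~Paycha and R.~Prei\ss, \emph{Smooth rough paths, their geometry and algebraic renormalization}, Vietnam J. Math. \textbf{50} (2022), 719--761.

\bibitem[BEF20]{BEF} Y.~Bruned and K.~Ebrahimi-Fard, \emph{Bogoliubov type recursions for renormalisation in regularity structures}, arXiv:2006.05284.

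\bibitem[BHZ19]{BHZ} Y.~Bruned, M.~Hairer and L.~Zambotti, \emph{Algebraic renormalisation of regularity structures}, Invent. Math. \textbf{215} (2019), 1039--1156.

\bibitem[BK81]{BK} P.~Buser and H.~Karcher, \emph{Gromov's almost flat manifolds}, Ast\'erisque \textbf{81} (1981).

\bibitem[CZ20]{CZ} F.~Caravenna and L.~Zambotti, \emph{Hairer's reconstruction theorem without regularity structures}, EMS Surv. Math. Sci. \textbf{7} (2020), 207--251.

\bibitem[CDM+23]{CD} M.~Clausel, J.~Diehl, R.~Mignot, L.~Schmitz, N.~Sugiura and K.~Usevich, \emph{The barycenter in free nilpotent Lie groups and its application to iterated-integrals signatures}, arXiv:2305.18996.

\bibitem[FV06]{FV} P.~Friz and N.~Victoir, \emph{A note on the notion of geometric rough paths}, Probab. Theory Related Fields \textbf{136} (2006), 395--416.

\bibitem[Hai14]{Hai} M.~Hairer, \emph{A theory of regularity structures}, Invent. Math. \textbf{198} (2014), 269--504.

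\bibitem[ST18]{ST} H.~Singh and J.~Teichmann, \emph{An elementary proof of the reconstruction theorem}, arXiv:1812.03082.

\bibitem[Spe69]{Spe} D.~C. Spencer, \emph{Overdetermined systems of linear partial differential equations}, Bull. Amer. Math. Soc. \textbf{75} (1969), 179--239.

\bibitem[WY18]{WY} S.~Wenger and R.~Young, \emph{Constructing H\"older maps to Carnot groups}, arXiv:1810.02700.

\bibitem[Yam50]{Yam} H.~Yamabe, \emph{On an arcwise connected subgroup of a Lie group}, Osaka Math. J. \textbf{2} (1950), 13--14.

\end{thebibliography}
\end{document}
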